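\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gbar}{\overline{\Gamma}}

\begin{document}

\title{Commuting loops and torsion in Milnor fiber homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Denham and Suciu showed that the Milnor fiber of a homogeneous
polynomial can have $p$-torsion in its first homology, for any prime
$p$, while the hypersurface complement has torsion-free homology.  We
give a short, elementary proof.  The same method computes the first
homology of their multi-arrangement examples, for all primes at once,
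and shows that the summand they left undetermined is zero.  Neither
characteristic varieties nor Alexander matrices are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A nonconstant homogeneous polynomial $f$ on $\C^{\ell+1}$ determines two
spaces: the complement $M$ of its zero set, and the Milnor fiber
$F=f^{-1}(1)$.  They fit into a locally trivial fibration
$F\to M\to\C^*$.  The following problem is due to Dimca and N\'emethi
\cite[Question~3.10]{DN}.

\begin{question}
Can $H_*(F;\Z)$ have torsion when $H_*(M;\Z)$ has none?
\end{question}

Cohen, Denham and Suciu \cite{CDS} showed that it can.  We reprove both
theorems of their paper, each in a sharper form.  The first is
\cite[Theorem~1]{CDS}, with the word ``reduced'' added.

\begin{theo}
\label{theo:exist}
For every prime $p$ and every $\ell\ge2$, there is a reduced homogeneous
polynomial on $\C^{\ell+1}$ such that $H_*(M;\Z)$ is torsion-free and
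$H_1(F;\Z)$ contains an element of order $p$.
\end{theo}

Unused variables only multiply $M$ and $F$ by a vector space, so we work
in $\C^3$, with coordinates $x,y,z$.  Our examples are
$z(x^p-y^2z^{p-2})$ for odd $p$, and $z(x^8-y^3z^5)$ for $p=2$.

The examples of \cite{CDS} are instead products of powers of linear
forms.  All of them belong to the family
\begin{equation}
\label{eq:frm}
f_{r,m}=x^{m-1}y\,(x^r-y^r)^m\,(x^r-z^r)^{m-1}\,(y^r-z^r),
\qquad r,m\ge2,\quad m\mid r+1 .
\end{equation}
Namely, the polynomial called $f_p$ there is $f_{p,2}$ when $p$ is odd,
and $f_{2,3}$ when $p=2$.  The zero set of $f_{r,m}$ consists of $3r+2$
planes, so its complement has torsion-free homology, with first Betti
number $3r+2$; see \cite{OT}.

\begin{theo}
\label{theo:exact}
The Milnor fiber $F$ of the polynomial \eqref{eq:frm} satisfies
\[
H_1(F;\Z)\cong\Z^{3r+1}\oplus(\Z_r)^{m-1}.
\]
With $t$ acting as the monodromy, the torsion subgroup is isomorphic to
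$\Z_r[t]/(1+t+\dots+t^{m-1})$.
\end{theo}

For $f_p$ this gives $\Z^7\oplus\Z_2\oplus\Z_2$ when $p=2$, and
$\Z^{3p+1}\oplus\Z_p$ when $p$ is odd.  We thus recover
\cite[Theorem~2]{CDS}.  For odd $p$, that theorem allows a further finite
summand $T$, supported at the primes dividing $2(2p+1)$;
Theorem~\ref{theo:exact} shows that $T=0$.

In \cite{CDS}, torsion is detected by comparing characteristic varieties
over $\C$ and in characteristic $p$.  The homology is then obtained from
the braid monodromy, Fox calculus and a Smith normal form, with a
separate direct computation for $p=2$.  Denham and Suciu \cite{DS} later
derived the existence of torsion from a pencil with a multiple fiber,
again through the structure theory of characteristic varieties.  They
also found reduced arrangements with torsion in higher homology, and
Yoshinaga \cite{Yo} found one with $2$-torsion in $H_1(F;\Z)$.

Our proofs stay over $\Z$, and take place in the quotient $\Gamma$ of
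$\pi_1(M)$ obtained by abelianizing $\pi_1(F)$.  In this group, whatever
commutes with a meridian of multiplicity one is a power of that meridian,
up to a central element.  A few commuting loops, supplied by circle
actions, then reduce $\Gamma$ modulo its center to two generators of
finite order.  No presentation of the arrangement group is required.

Several ingredients come from earlier work.  Salvetti and Serventi
\cite{SS} described $H_1(F;\Z)$ for a line arrangement through the
commutator subgroup of $\Gamma$, and used commutation relations there to
prove triviality of the monodromy.  The projection of
\S\ref{subsec:proj} is the one used in \cite{CDS}.  The pencil of
\S\ref{subsec:pencil} is known \cite{Di,DS}, and the idea of drawing
torsion from its multiple fiber is taken from \cite{DS}.  Finally,
Theorem~\ref{theo:exist} rests on the classical torsion in cyclic covers
of torus knots (see \cite{NW}), which we rederive.  Sugawara \cite{Su}
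has recently used that torsion for topological line arrangements.

Section~\ref{sec:criterion} contains a criterion for torsion and the
whole proof of Theorem~\ref{theo:exist}.  Section~\ref{sec:loops}
collects three geometric facts about the polynomials \eqref{eq:frm}, and
Section~\ref{sec:proof} deduces Theorem~\ref{theo:exact} from them.

\section{Commutators and torsion in homology}
\label{sec:criterion}

We first locate the torsion of $H_1(F;\Z)$ in a commutator subgroup.
Throughout, loops are multiplied from left to right, $\Z_r=\Z/r\Z$, and
$G'$ is the commutator subgroup of a group $G$.

\subsection{The group $\Gamma$}
\label{subsec:gamma}
Put $G=\pi_1(M)$, and let $d=f_*\colon G\to\Z$ record the winding number
of $f$ along a loop.  Assume that $f$ has an irreducible factor of
multiplicity one.  A meridian of that factor has $d=1$, so $d$ is onto.
By the homotopy sequence of the Milnor fibration, $F$ is connected, with
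fundamental group $K=\ker d$.  Set
\[
\Gamma=G/K',\qquad H=K/K'=H_1(F;\Z).
\]
Then $H$ is an abelian normal subgroup of $\Gamma$, and $d$ identifies
$\Gamma/H$ with $\Z$.  Conjugation by any element with $d=1$ gives the
monodromy $t$ of $H$.

The quotient $H/\Gamma'=K/G'$ is the kernel of $d\colon H_1(M;\Z)\to\Z$.
If $H_1(M;\Z)\cong\Z^n$, this kernel is free of rank $n-1$, and so
\begin{equation}
\label{eq:split}
H_1(F;\Z)\cong\Z^{n-1}\oplus\Gamma'.
\end{equation}

Let $\Gbar$ be the quotient of $\Gamma$ by its center.  Elements of $G$
keep their names in $\Gamma$ and $\Gbar$, and the symbol $\equiv$ means
equality in $\Gbar$.

When a circle acts on a space, rotating a path gives a homotopy between
the orbits of its endpoints.  Hence these orbits correspond under change
of base point, and each is central in the fundamental group.  In
particular, scalar multiplication by $e^{i\theta}$ gives a central
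element $\omega\in G$, with $d(\omega)=\deg f$.

\subsection{A criterion}
Fix $r,m\ge2$.  Let $W=A\rtimes\langle\sigma\rangle$ be the wreath product
in which $A=(\Z_r)^m$, and $\sigma$ has order $m$ and permutes the
coordinates cyclically.  It is generated by $\sigma$ and
$\alpha=(1,0,\dots,0)\in A$, and $W/A=\Z_m$.  Its commutator subgroup
consists of the $r^{m-1}$ vectors in $A$ with coordinate sum zero.

\begin{prop}
\label{prop:criterion}
Suppose that
\begin{enumerate}
\item[\rm(a)] there are $s,h\in G$ which generate $\Gbar$, with $d(s)=1$,
$d(h)=0$ and $s^m\equiv h^r\equiv1$;
\item[\rm(b)] there is an epimorphism $G\to W$ which takes $K$ into $A$.
\end{enumerate}
Then $\Gamma'$ is isomorphic, as a $\Z[t^{\pm1}]$-module, to
$R=\Z_r[t]/(1+t+\dots+t^{m-1})$.  In particular,
$\Gamma'\cong(\Z_r)^{m-1}$ as a group.
\end{prop}

\begin{proof}
The group $\Gamma$ is generated by $s$, $h$ and its center, so $\Gamma'$
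is the normal closure of $shs^{-1}h^{-1}$.  In additive notation, this is
the submodule of $H$ generated by $(t-1)h$.  Since $h^r$ and $s^m$ are
central, $r(t-1)h=0$ and $(t^m-1)h=0$.  Thus $\Gamma'$ is a quotient of
$R$.

As $A$ is abelian, the epimorphism in (b) factors through $\Gamma$, and
so maps $\Gamma'$ onto $W'$.  Both $R$ and $W'$ have $r^{m-1}$ elements.
Hence $R\to\Gamma'$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:exist}}
Take $(r,m)=(p,2)$ if $p$ is odd, and $(r,m)=(8,3)$ if $p=2$.  Then
$p\mid r$, $m\mid r+1$ and $m<r$.  In terms of $u=x/z$ and $v=y/z$, the
reduced polynomial
\[
f=z(x^r-y^mz^{r-m})
\]
equals $z^{r+1}(u^r-v^m)$.  So $M\cong X\times\C^*$, where
$X=\{(u,v)\in\C^2\mid u^r\ne v^m\}$.  The scaling
$(\lambda^mu,\lambda^rv)$, $\lambda>0$, deformation retracts $X$ onto the
complement of the $(r,m)$ torus knot in $S^3$.  This complement has the
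homology of a circle, by Alexander duality.  Hence
$H_*(M;\Z)\cong H_*(S^1\times S^1;\Z)$ is torsion-free.  The usual
presentation of the torus knot group \cite[Example~1.24]{Ha} gives
\[
G=\langle a,b\mid a^r=b^m\rangle\times\langle\omega\rangle .
\]
Here $d(\omega)=r+1$.  Since $d$ maps the first factor onto $\Z$, we have
$d(a)=m$ and $d(b)=r$, after inverting both $a$ and $b$ if necessary.

Put $s=\omega b^{-1}$ and $h=a^{r+1}\omega^{-m}$, so that $d(s)=1$ and
$d(h)=0$.  The elements $a^r=b^m$ and $\omega$ are central, so
$s\equiv b^{-1}$, $h\equiv a$, and condition (a) holds.  The assignment
$a\mapsto\alpha$, $b\mapsto\sigma^{-1}$, $\omega\mapsto1$ defines an
epimorphism $G\to W$, whose composite with $W\to\Z_m$ is $d$ modulo $m$.
This gives (b).  By Proposition~\ref{prop:criterion} and
\eqref{eq:split}, $H_1(F;\Z)\cong\Z\oplus(\Z_r)^{m-1}$, which has an
element of order $p$. \qed

\section{Loops in deleted monomial arrangements}
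\label{sec:loops}

From now on $f=f_{r,m}$.  This polynomial has degree $m(2r+1)$, and its
zero set is the full monomial arrangement with the plane $z=0$ deleted.
The first two lemmas below will lead to condition (a) of
Proposition~\ref{prop:criterion}, and the third is condition (b).

\subsection{Generators}
\label{subsec:proj}
Forgetting $z$ maps $M$ onto $B=\{(x,y)\mid xy(x^r-y^r)\neq0\}$.  The
fiber over $(x,y)$ is the $z$-line, punctured at the points $\xi x$ and
$\xi y$ with $\xi^r=1$.  These $2r$ points are distinct and vary
smoothly, so $M\to B$ is a fiber bundle.

Let $\eta=e^{\pi i/r}$, and take $(1,\eta,0)$ as base point.  The
punctures in its fiber are the points $\eta^j$, $j\in\Z_{2r}$.  Let
$g_j\in G$ be the loop in this fiber that runs from $0$ along the ray
toward $\eta^j$, circles that puncture once counterclockwise, and
returns.  These loops generate the fundamental group of the fiber, hence
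also the kernel of $G\to\pi_1(B)$.  The even punctures lie on $z^r=x^r$
and the odd ones on $z^r=y^r$, so
\[
d(g_j)=m-1\quad(j\text{ even}),\qquad d(g_j)=1\quad(j\text{ odd}).
\]

\begin{lem}
\label{lem:gens}
The group $G$ is generated by the $g_j$ together with the centralizer of
$g_1$.
\end{lem}

\begin{proof}
Let $\epsilon(x,y)$ be half the distance from the puncture $y$ to the
nearest other puncture.  The tube $|z-y|=\epsilon(x,y)$ is a copy of
$B\times S^1$ in $M$.  Join it to the base point along the ray toward
$\eta$.  Its circle factor then represents $g_1$, so all loops in the
tube commute with $g_1$.  These loops map onto $\pi_1(B)$.
\end{proof}

\subsection{Commuting loops}
For $j\in\Z_{2r}$, put $P_j=g_{j+1}g_{j+3}\cdots g_{j+2r-1}$.  This is the
product, in cyclic order, of the $r$ generators whose parity is opposite
to that of $j$.

\begin{lem}
\label{lem:commute}
There are $\gamma_x,\gamma_y\in G$, with $d(\gamma_x)=(m-1)(r+1)$ and
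$d(\gamma_y)=r+1$, such that
\begin{enumerate}
\item[\rm(i)] for even $j$, the loop $g_j$ commutes with $\gamma_x$ and
with $\mu_j:=\gamma_yP_j^{-1}$;
\item[\rm(ii)] for odd $j$, the loop $g_j$ commutes with $\gamma_y$ and
with $\mu_j:=\gamma_xP_j^{-1}$.
\end{enumerate}
Consequently, $d(\mu_j)=1$ for even $j$, and $d(\mu_j)=m-1$ for odd $j$.
\end{lem}

\begin{proof}
Slide the base point in a straight line to $(\frac13,\eta,0)$.  The even
punctures move inward along their rays, and the odd ones stay fixed, so
each $g_j$ keeps its description as a radial loop.  Now hold $y=\eta$
fixed, and consider the following subsets of $M$:
\[
D=\{(x,z): |x|=\tfrac13,\ |z|\le\tfrac12,\ z^r\ne x^r\},\qquad
E=\{(x,z): |x|=\tfrac13,\ |z|\ge\tfrac12,\ z^r\ne-1\}.
\]
The circle acts on $D$ by $(e^{i\theta}x,e^{i\theta}z)$, and on $E$ by
$(e^{i\theta}x,z)$.  Let $\gamma_x$ be the orbit of the base point in
$D$.  Since $f(x,\eta,0)=\eta^{r+1}x^{(m-1)(r+1)}(x^r+1)^m$, the value of
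$d(\gamma_x)$ is as stated.  For even $j$ the loop $g_j$ lies in $D$, and
so commutes with $\gamma_x$.

Let $j$ be odd.  Move the base point along the $j$-th ray to
$(\frac13,q)$, where $q=\eta^j/2$.  This path lies in $D$, so $\gamma_x$
becomes the orbit $(\frac13e^{i\theta},e^{i\theta}q)$.  In the torus
$D\cap E$, that orbit is the product of the loops
$(\frac13e^{i\theta},q)$ and $(\frac13,e^{i\theta}q)$.  The second loop
represents $P_j$: the rays $j,j+2,\dots$ cut the disk $|z|\le\frac12$
into $r$ sectors, whose boundaries represent $g_{j+1},g_{j+3},\dots$ in
turn.  So the first loop represents $\gamma_xP_j^{-1}$.  It is an orbit
in $E$, and $g_j$ has become a loop in $E$, so the two commute.

To obtain $\gamma_y$, slide the original base point to
$(1,\frac13\eta,0)$ instead, and repeat the argument, exchanging $x$ with
$y$ and even with odd.  Since $f(1,y,0)=y^{r+1}(1-y^r)^m$, we get
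$d(\gamma_y)=r+1$.
\end{proof}

\subsection{A pencil with a multiple fiber}
\label{subsec:pencil}
Define $\phi\colon M\to\C^*$ by
\[
\phi=\frac{x^r(y^r-z^r)}{y^r(x^r-z^r)},\qquad\text{so that}\qquad
\phi-1=z^r\cdot\frac{y^r-x^r}{y^r(x^r-z^r)} .
\]
Thus $\phi-1$ vanishes exactly along the smooth divisor
$Z=M\cap\{z=0\}$, and does so to order $r$.

\begin{lem}
\label{lem:wreath}
There is an epimorphism $G\to W$ which takes $K$ into $A$.
\end{lem}

\begin{proof}
The group $\pi_1(\C\setminus\{0,1\})$ is free on two counterclockwise
loops, about $0$ and about $1$.  Send these to $\sigma$ and $\alpha$,
respectively, and form the composite
\[
\pi_1(M\setminus Z)\xrightarrow{\ \phi_*\ }
\pi_1(\C\setminus\{0,1\})\longrightarrow W .
\]
By general position, $G$ is the quotient of $\pi_1(M\setminus Z)$ by the
normal closure of the meridians of $Z$.  Each of these goes to a
conjugate of $\alpha^r=1$, so we obtain a homomorphism $G\to W$.

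To see that it is onto, restrict to the fiber over $(1,\eta)$, where
$\phi=(1+z^r)/(1-z^r)$.  The open sector
$-\frac{\pi}{2r}<\arg z<\frac{3\pi}{2r}$, with its punctures $1$ and
$\eta$ removed, is mapped homeomorphically onto the complement in $\C^*$
of a closed semicircle from $1$ to $-1$.  That set contains a pair of
generating loops for $\pi_1(\C\setminus\{0,1\})$, so $\phi_*$ is onto.

The composite $G\to W\to\Z_m$ is the winding number of $\phi$ about $0$,
taken modulo $m$.  Since $m\mid r+1$, the quotient
\[
f/\phi=x^{m-(r+1)}y^{r+1}(x^r-y^r)^m(x^r-z^r)^m
\]
is the $m$-th power of a nowhere vanishing function on $M$.  Hence this
composite is $d$ modulo $m$, and it vanishes on $K$.
\end{proof}

\section{Proof of Theorem~\ref{theo:exact}}
\label{sec:proof}

It remains to verify condition (a) of Proposition~\ref{prop:criterion}.
The following observation turns the commutation relations of
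Lemma~\ref{lem:commute} into equations in $\Gbar$.

\begin{lem}
\label{lem:central}
If $s,g\in\Gamma$ commute and $d(s)=1$, then $g\equiv s^{d(g)}$.
\end{lem}

\begin{proof}
The element $gs^{-d(g)}$ lies in the abelian group $H$.  It therefore
commutes with $H$, as well as with $s$, and these generate $\Gamma$.
\end{proof}

\begin{lem}
\label{lem:odd}
The $g_j$ with $j$ odd generate $\Gbar$.  Moreover, $\gamma_y\equiv1$,
and $s^m\equiv1$ for every $s\in\Gamma$ with $d(s)=1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:central}, an element commuting with $g_1$ becomes a
power of $g_1$ in $\Gbar$.  So the $g_j$ generate $\Gbar$, by
Lemma~\ref{lem:gens}.  Lemmas~\ref{lem:commute} and~\ref{lem:central}
give $\gamma_y\equiv g_1^{r+1}$ and
\begin{equation}
\label{eq:even}
g_j\equiv\mu_j^{m-1}=(\gamma_yP_j^{-1})^{m-1}\qquad(j\text{ even}).
\end{equation}
Here $P_j$ is a product of odd generators, so the odd generators suffice.

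Thus $\Gamma$ is generated by its center and the odd $g_j$, all of which
commute with $\gamma_y$.  Hence $\gamma_y$ is central in $\Gamma$.  So is
$\gamma_y^{2m}\omega^{-1}$, on which $d$ takes the value
$2m(r+1)-m(2r+1)=m$.  If $d(s)=1$, Lemma~\ref{lem:central} now gives
$s^m\equiv\gamma_y^{2m}\omega^{-1}\equiv1$.
\end{proof}

\begin{lem}
\label{lem:cyclic}
For every $j$, we have $g_j\equiv\mu_j^{-1}\equiv P_j$.
\end{lem}

\begin{proof}
For even $j$, this follows from \eqref{eq:even}, because
$\mu_j^m\equiv1$ and $\gamma_y\equiv1$.

In particular, $\mu_0$ differs from $g_0^{-1}$ by a central element of
$\Gamma$.  Since $\gamma_x$ commutes with $g_0$, it commutes with $\mu_0$
in $\Gamma$.  Therefore $\gamma_x\equiv\mu_0^{(m-1)(r+1)}\equiv1$, as
$m\mid r+1$.  For odd $j$, Lemmas~\ref{lem:commute}(ii),
\ref{lem:central} and~\ref{lem:odd} then give
$P_j^{-1}\equiv\mu_j\equiv g_j^{m-1}\equiv g_j^{-1}$.
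\end{proof}

\subsection{Reduction to two generators}
Put $s=g_1$ and $h=\mu_0^{-1}g_1$.  Then $d(s)=1$, $d(h)=0$,
$s^m\equiv1$, and $h\equiv g_0g_1$.

Indices being taken modulo $2r$, the definition of $P_j$ gives
$P_jg_{j+1}=g_{j+1}P_{j+2}$.  By Lemma~\ref{lem:cyclic}, this says that
$g_jg_{j+1}\equiv g_{j+1}g_{j+2}$.  So $g_jg_{j+1}\equiv h$ for all $j$,
and
\[
g_jh\equiv g_jg_{j+1}g_{j+2}\equiv hg_{j+2}.
\]
It follows that $g_{2k+1}\equiv h^{-k}sh^k$ for all $k$.  By
Lemma~\ref{lem:odd}, the elements $s$ and $h$ generate $\Gbar$.  Finally,
since $sh^{-1}=\mu_0$,
\[
\mu_0^{-1}\equiv P_0\equiv s\,(h^{-1}sh)\cdots(h^{1-r}sh^{r-1})
=(sh^{-1})^rh^r=\mu_0^rh^r .
\]
Hence $h^r\equiv\mu_0^{-(r+1)}\equiv1$, and condition (a) holds.

Condition (b) is Lemma~\ref{lem:wreath}.  By
Proposition~\ref{prop:criterion},
$\Gamma'\cong\Z_r[t]/(1+t+\dots+t^{m-1})$.  Formula \eqref{eq:split},
with $n=3r+2$, shows that $\Gamma'$ is the torsion subgroup of
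$H_1(F;\Z)$ and that the free part has rank $3r+1$.  This proves
Theorem~\ref{theo:exact}. \qed

\begin{rem}
For $(r,m)=(p,2)$, the monodromy acts on the torsion subgroup $\Z_p$ as
$-1$.  For $(r,m)=(2,3)$, the torsion subgroup is the field with four
elements, and the monodromy is multiplication by a primitive cube root of
unity.  These are the actions found in \cite[\S7]{CDS}.
\end{rem}

\end{document}
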